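# A short proof of well-posedness for the h-models of water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Granero-Belinchón, Shkoller and Wilkening obtained analytic solutions of their quadratic and cubic water wave models, on times of order $1/\epsilon$, by summing the Stokes expansion with the help of Catalan numbers. We prove their theorem with one norm, two elementary inequalities and Banach's fixed point theorem. For the quadratic model the proof takes about a page. It covers all analytic data and gives an explicit lifespan. We show that this lifespan has the optimal dependence on the frequency of the data, which corrects a claim in the original paper. The same method gives the error bounds against the Euler equations, with explicit dependence on time.

## 1. Introduction

All functions are $2\pi$-periodic in $x$. Let $H$ and $\Lambda$ be the Fourier multipliers with symbols $-i\operatorname{sgn}k$ and $|k|$, so that $\partial_xH=\Lambda$ and $H\Lambda=-\partial_x$. Fix $g>0$ and write
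$$\Omega=(g\Lambda)^{1/2},\qquad [h,H]f=hHf-H(hf),\qquad |f|_\sigma=\sum_{k\in\mathbb Z}e^{\sigma|k|}|\hat f(k)|.$$
Let $X_\sigma$ be the space with norm $|\cdot|_\sigma$. The *quadratic $h$-model* [1, 2] is
$$h_{tt}+g\Lambda h=-\Lambda\big((Hh_t)^2\big)+g\Lambda(h\Lambda h)+g\,\partial_x(hh_x).\tag{Q}$$
The *cubic $h$-model* (C) of [1] has an additional term $\partial_xF_3(h)$ on the right, written out in Section 3. The data are real:
$$h(0)=\epsilon a,\qquad h_t(0)=\epsilon b,\qquad \hat b(0)=0.\tag{1}$$
The *Stokes expansion* is the formal solution $\sum_{k\ge0}\epsilon^{k+1}h_k$ found by matching powers of $\epsilon$. We call a solution *analytic* if it lies in $C^1([0,T];X_\delta)$ for some $\delta>0$.

### Previous results

The main theorem of [1] is Theorem 3 for (Q), with its counterpart Theorem 4 for (C). We use the numbering of the arXiv version. The theorem concerns trigonometric polynomials $a,b$ of degree at most $D$. It states that there is a unique analytic solution in $C([0,T];X_{1/2})$, with $T=1/(4e\epsilon C)$ for a constant $C$ determined by the data, and that the Stokes expansion converges.

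The proof in [1] truncates the expansion at order $R$ and estimates its $k$th term in $X_{R+1-k}$. It then renormalizes these norms, compares them with the Catalan numbers, and lets $R\to\infty$. Uniqueness is argued by expanding both solutions in series. The authors remark that classical contraction techniques fail and that they know of no directly applicable Cauchy–Kovalevskaya theorem. I know of no other proof of their theorem. They also state its analogue for the Craig–Sulem system WW2 [6], and error bounds against the Euler equations.

Related quadratic models are treated in analytic spaces in [9]. Alazard, Burq and Zuily [3] obtain an analytic lifespan $c/\epsilon$ for the full equations in finite depth, by energy estimates and compactness. There is strong evidence that WW2 is ill-posed at finite regularity [4, 7].

### Results

**Theorem 1.** *Let $\epsilon>0$ and $\sigma>\rho>0$, and suppose that $M=|\Omega a|_\sigma+|b|_\sigma$ is finite and nonzero. For (C), suppose also that $|a_x|_\sigma<\infty$. Put*
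$$T=\frac{\sigma-\rho}{\lambda},\qquad \lambda=\begin{cases}48\,\epsilon M&\text{for (Q)},\\ 72\,\epsilon M\,(1+8\epsilon|a_x|_\sigma)&\text{for (C)}.\end{cases}$$
*Then the model has a solution $h\in C^1([0,T];X_\rho)$ with data (1). The Stokes expansion converges to $h$ in this space, and its $k$th term is $O(2^{-k})$. Any two analytic solutions with the same data agree on their common interval of existence.*

If $M=0$, the solution is constant. For data of degree at most $D$, take $\rho=\frac12$ and $\sigma=\frac12+\frac1D$. For (Q) this gives
$$T\ \ge\ \frac{e^{-D/2}}{131\,D\,\epsilon\,\big(\sqrt g\,|\Lambda^{1/2}a|_0+|b|_0\big)}.\tag{2}$$
For (C), replace $131$ by $196(1+8\epsilon|a_x|_\sigma)$, which is bounded in the steepness range $0<\epsilon<1$ of [1]. This is the theorem of [1] with explicit constants.

One point needs correction. In [1] the constant $C$ is written as a function of the two $X_0$ norms, and Remark 3 there asserts that the estimate is independent of $D$. That stronger assertion is false: for large $D$, the bound (2) is optimal up to an absolute factor.

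**Theorem 2.** *There is an absolute constant $C$ with the following property. Let $D\ge\max(C,g/\epsilon^2)$ be an integer, and let $a=0$, $b=\cos Dx$. If (Q) or (C) has an analytic solution in $C([0,T];X_{1/2})$ with data (1), then*
$$T\le C\,\frac{e^{-D/2}}{D\epsilon}.$$

The two $X_0$ norms of these data do not depend on $D$. In [1], the dependence on $D$ is lost just after the definition of $\mathscr A_k$. There an inequality $\alpha\le\beta+\gamma$, which is strict for $j=0$ and $j=k-1$, is used to infer $e^{-c\alpha}\le e^{-c\beta}e^{-c\gamma}$.

Finally, let $h^{(2)}$ and $h^{(3)}$ solve (Q) and (C), and let $h^{ww}$ be the deep-water gravity wave with the same data.

**Theorem 3.** *Let $a,b\in X_\sigma$ and $0<\rho<\sigma$. There are $c,K>0$ such that, for $\epsilon\le c$, all three solutions exist on $[0,c/\epsilon]$ and satisfy there*
$$|h^{ww}(t)-h^{(N)}(t)|_\rho\le K(1+t)\,\epsilon^{N+1},\qquad N=2,3.$$

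On each fixed time interval these are the bounds of [1, Theorems 6 and 7]. We show that for $N=2$ the factor $1+t$ cannot be removed.

### What is new

The main contribution is the proof of Theorem 1, in Sections 2 and 3. The observation behind it is that the right side of (Q) is the derivative of a *bounded* quadratic expression in $(\Omega h,h_t)$. The proof needs no recursion estimates, no counting and no Cauchy–Kovalevskaya theorem. Convergence of the Stokes expansion follows by letting the amplitude be complex. To my knowledge, Theorem 2 and the time dependence in Theorem 3 are also new. Their proofs are not needed for Theorem 1.

The tools are classical. The norm is of the type used by Duchon and Robert [8] (see also [5]), with the shrinking radius of analyticity familiar from Cauchy–Kovalevskaya theory [11]. The commutator cancellation in Lemma 5 is well known in water wave theory (see [7]). No result of [1] is used.

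## 2. Proof of Theorem 1 for the quadratic model

For $\lambda T\le\sigma$, let $Y=Y(\sigma,\lambda,T)$ be the Banach space of complex functions $f(x,t)$ whose Fourier coefficients are continuous on $[0,T]$ and satisfy
$$\|f\|=\sum_k\ \sup_{0\le t\le T}e^{(\sigma-\lambda t)|k|}\,|\hat f(k,t)|<\infty .$$
The weight is submultiplicative, so $\|f_1f_2\|\le\|f_1\|\|f_2\|$. For the same reason, a multilinear Fourier multiplier is bounded by the supremum of the modulus of its symbol. The M-test gives $Y\subset C([0,T];X_{\sigma-\lambda T})$. Put
$$E(h)=\max(\|\Omega h\|,\|h_t\|),\qquad If(t)=\int_0^t\frac{\sin((t-s)\Omega)}{\Omega}\,\partial_xf(s)\,ds .$$
Thus $u=If$ solves $u_{tt}+g\Lambda u=\partial_xf$ with zero data.

**Lemma 4.** $E(If)\le\|f\|/\lambda$.

*Proof.* If $|\hat f(k,s)|\le A_ke^{-(\sigma-\lambda s)|k|}$ for all $s$, then
$$\int_0^t|k|\,|\hat f(k,s)|\,ds\le\lambda^{-1}A_ke^{-(\sigma-\lambda t)|k|}.\tag{3}$$
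Bound the sine and cosine by $1$ and sum over $k$. ∎

**Lemma 5.** *Let $P$ be a multiplier whose symbol is a nonnegative, nondecreasing function of $|k|$. Then $\|[h,H]Pf\|$ and $\|P[h,H]f\|$ are at most $2\|Ph\|\,\|f\|$.*

*Proof.* We have $[e^{ijx},H]e^{imx}=i\big(\operatorname{sgn}(j+m)-\operatorname{sgn}m\big)e^{i(j+m)x}$. If the two signs differ, then $|j|=|m|+|j+m|$. So the symbol of $P$ at $j$ dominates its values at $m$ and at $j+m$. ∎

Equation (Q) reads
$$h_{tt}+g\Lambda h=\partial_xF_2(h),\qquad F_2(h)=-H\big((Hh_t)^2\big)-[h,H]\,\Omega(\Omega h).$$
By Lemma 5 with $P=\Omega$, the map $F_2$ comes from a bilinear map bounded by $3E(h)E(\tilde h)$. Hence, if $E(h),E(\tilde h)\le R$,
$$\|F_2(h)\|\le3R^2,\qquad\|F_2(h)-F_2(\tilde h)\|\le6R\,E(h-\tilde h).\tag{4}$$

**Step 1: existence.** The linear solution $h_0=\cos(t\Omega)a+\Omega^{-1}\sin(t\Omega)b$ has $E(h_0)\le M$. Let $R=4\epsilon M$, so that $\lambda=12R$. For complex $z$ with $|z|\le2\epsilon$, consider the map
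$$f\longmapsto F_2(zh_0+If)\qquad\text{on the ball }\|f\|\le\lambda R/2 .$$
On this ball $E(zh_0+If)\le R$, by Lemma 4. By (4) and Lemma 4, the map sends the ball into itself and has Lipschitz constant at most $6R/\lambda=\frac12$.

Let $f^z$ be its fixed point. Then $h^z=zh_0+If^z$ lies in $C^1([0,T];X_\rho)$ and solves (Q) with data $(za,zb)$. It is real when $z$ is real. Take $h=h^\epsilon$.

**Step 2: the Stokes expansion.** The Picard iterates starting from $0$ are polynomials in $z$, and they converge uniformly for $|z|\le2\epsilon$. So $f^z$ is holomorphic in $z$ and vanishes at $z=0$. Therefore $h^z=\sum_{k\ge0}z^{k+1}h_k$ for $|z|<2\epsilon$. Matching powers of $z$ in $h^z=zh_0+IF_2(h^z)$ shows that the $h_k$ are the Stokes coefficients. Cauchy's estimate gives
$$E(\epsilon^{k+1}h_k)\le2^{-k-1}R .$$
For $k\ge1$ the function $h_k$ has mean zero, so $E$ controls its norm in $C^1([0,T];X_\rho)$.

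**Step 3: uniqueness.** Let $h,\tilde h\in C^1([0,T'];X_\delta)$ be solutions with the same data. Then $h-\tilde h=I(F_2(h)-F_2(\tilde h))$. Use the space $Y$ with $\sigma=\delta/2$.

The Fourier coefficients of $h$, $\tilde h$ and their time derivatives are $O(e^{-\delta|k|})$ uniformly on $[0,T']$. Hence $E(h),E(\tilde h)\le R'$, where $R'$ is independent of $\lambda$ and of the starting time. With $\lambda=12R'$, Lemma 4 and (4) give $E(h-\tilde h)\le\frac12E(h-\tilde h)$. So $h=\tilde h$ up to time $\min(T',\sigma/\lambda)$. Finitely many repetitions cover $[0,T']$. ∎

*Remark.* Uniqueness also holds among classical solutions that are only assumed to lie in $C([0,T];X_{1/2})$. For such a solution, $y=\hat h(k,\cdot)$ is $O(e^{-|k|/2})$, and $y''$ grows at most polynomially in $k$. Apply the inequality $\sup|y'|\le2\tau^{-1}\sup|y|+\tau\sup|y''|$ with $\tau=\frac T2e^{-|k|/4}$. It shows that $h$ is analytic in our sense.

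## 3. The cubic model and WW2

### The cubic model

Write $v=h_t$, which has mean zero, and $w=Hv$. The cubic term of [1] is $\partial_xF_3(h)$, where
$$\begin{aligned}F_3={}&-[v,H](hw)_x-H(hv\Lambda v)-hvv_x+H\big(w\Lambda(hw)+whv_x\big)\\&+[h,H]\partial_x[v,H]v+g[h,H]\Lambda(h\Lambda h)+\tfrac g2[h^2,H]h_{xx}.\end{aligned}$$

We first shorten this expression. Put $q=\partial_x[h,H]w$, so that $\Lambda(hw)=-(hv)_x-q$. Since $\Lambda v=w_x$, the first three terms sum to $h_xv^2+vq+H(h_xvw)$. The fourth term equals $-H(h_xvw)-H(wq)$. With $p=\Lambda h$, the last two terms sum to $g$ times
$$-\tfrac12(h^2p)_x-H\big(h\Lambda(hp)\big)+\tfrac12H(h^2\Lambda p)=\tfrac12H[h,[h,\Lambda]]p .$$
Therefore
$$F_3=h_xv^2+vq-H(wq)+[h,H]\partial_x[v,H]v+\tfrac g2H[h,[h,\Lambda]]\Lambda h.\tag{5}$$

By Lemma 5 with $P=\Lambda$, the first four terms of (5) have total norm at most $(1+2+2+4)\|h_x\|\|v\|^2$. For the last term, the symbol of $[e^{ijx},[e^{ilx},\Lambda]]e^{imx}$ is
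$$d=|m|-|m+j|-|m+l|+|m+j+l| .$$
It satisfies $|d|\le2\min(|j|,|l|)$, and it vanishes if $|m|\ge|j|+|l|$. So $|m|\,|d|\le2\sqrt2\,|j|\,|l|^{1/2}|m|^{1/2}$, and the last term has norm at most $\sqrt2\,\|h_x\|\|\Omega h\|^2$. Altogether,
$$\|F_3(h)\|\le11\,\|h_x\|\,E(h)^2,\tag{6}$$
and the same bound holds for the underlying trilinear map.

The slope is controlled by (3), applied to $h_x(t)=h_x(0)+\int_0^t\partial_xh_t\,ds$:
$$\|h_x\|\le|h_x(0)|_\sigma+E(h)/\lambda .\tag{7}$$

Now repeat Step 1 with $F=F_2+F_3$. Again $R=4\epsilon M$, and now $\lambda=18R(1+8s)$ with $s=\epsilon|a_x|_\sigma$. If $h$ and $\tilde h$ come from two points of the ball, then (7) gives $\|h_x\|\le2s+R/\lambda$ and $\|(h-\tilde h)_x\|\le E(h-\tilde h)/\lambda$. Hence
$$\|F(h)\|\le3R^2+11R^2(2s+R/\lambda)\le\lambda R/2,$$
$$\|F(h)-F(\tilde h)\|\le\big(6R+44sR+33R^2/\lambda\big)E(h-\tilde h)\le\tfrac\lambda2E(h-\tilde h).$$
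So Steps 1 and 2 apply unchanged. In Step 3, the norms $\|h_x\|$ and $\|\tilde h_x\|$ are also bounded independently of $\lambda$. The Lipschitz constant of $F$ therefore stays bounded as $\lambda\to\infty$, and any large $\lambda$ gives uniqueness. This completes the proof of Theorem 1. ∎

### The system WW2

With surface tension $\kappa\ge0$, this system is
$$h_t=H\omega+\partial_x[h,H]H\omega,\qquad\omega_t=-gh_x+\kappa h_{xxx}+\Lambda(\omega H\omega),$$
where $\omega$ has mean zero. In this paragraph only, let $\Omega=(g\Lambda+\kappa\Lambda^3)^{1/2}$. The mean of $h$ is constant, and with $u=H\omega$ the system becomes
$$(\Omega h)_t-\Omega u=\partial_x\big(\Omega[h,H]u\big),\qquad u_t+\Omega(\Omega h)=\partial_x(uHu).$$
The linear flow rotates each Fourier mode of $(\Omega h,u)$. So Lemma 4 holds with $E=\max(\|\Omega h\|,\|u\|)$, where a pair of forcing terms is measured by the sum of their norms. By Lemma 5,
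$$\|\Omega[h,H]u\|+\|uHu\|\le3E^2 .$$
Section 2 therefore applies with the same constants, taking $\epsilon b=H\omega(0)$. This proves [1, Theorem 5].

## 4. Proof of Theorem 2

The substitution $h=D^{-1}u(Dx,\epsilon Dt)$ reduces either model to the same model for $u$, with gravity $\gamma=g/(\epsilon^2D)\le1$ and data $(0,\cos x)$.

**Complex time.** In the definition of $Y$, replace $[0,T]$ by the disc $|t|\le r=1/\lambda$. Use the weight $e^{(1-\lambda|t|)|k|}$, require the coefficients to be holomorphic inside the disc, and integrate along rays. The sine and cosine of $t\sqrt{\gamma|k|}$ are bounded by $e^{|k||t|}$. So Lemma 4 and (7) hold with $\lambda-1$ in place of $\lambda$, and the linear solution has $E\le e$.

Step 1 with $\lambda=1+72e$ gives a solution $u$, holomorphic in $t$, with $E(u)\le4e$. Since $u(0)=0$,
$$|\hat u(n,t)|\le4er\le1\qquad(|t|\le r).\tag{8}$$

**The highest modes.** Write $u=\sum_{n\ge1}u_n(x)t^n$, where $u_1=\cos x$, and multiply the equation by $t^2$. The nonlinear terms without $\gamma$ become multilinear expressions in $u$ and $tu_t$. The terms with $\gamma$ keep an extra factor $t^2$. By induction, $u_n$ has degree at most $n$, and $c_n=\hat u_n(n)$ does not depend on $\gamma$. In particular,
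$$\hat u(n,t)=c_nt^n+O(t^{n+1}).\tag{9}$$

Only the modes $c_jt^je^{ijx}$ contribute to $c_n$. On these modes and their products, $H=-i$ and all the commutators vanish. Put $p(\zeta)=\sum nc_n\zeta^n$, and let $\mu=0$ for (Q) and $\mu=1$ for (C). Then (Q) and (5) give
$$\zeta p'-p=\zeta\,(p^2-\mu p^3)',\qquad p'(0)=\tfrac12 .$$
This integrates to $p\exp(-2p+\frac32\mu p^2)=\zeta/2$. An entire solution would be injective, hence equal to $\zeta/2$, which is not a solution. So $p$ is not entire, and
$$\beta=\limsup_{n\to\infty}|c_n|^{1/n}>0 .$$
This number depends only on $\mu$.

**Conclusion.** We use the two-constants theorem [12, §4.3] in the slit disc $\{|s|<2\}\setminus[0,1]$. It gives an absolute constant $\alpha\in(0,1)$ with the following property. If $\varphi$ is holomorphic and bounded by $B$ in $|s|<2$, and $|\varphi|\le A$ on $[0,1]$, then $|\varphi|\le A^\alpha B^{1-\alpha}$ on $|s|=\frac32$.

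Let $\tau=\min(r/2,\epsilon DT)$ and $\varphi(s)=\tau^{-n}\hat u(n,\tau s)$. By (8), (9) and the Schwarz lemma, we may take $B=(2/r)^n$. By uniqueness, the given solution $h$ equals $D^{-1}u(Dx,\epsilon Dt)$ while $\epsilon Dt\le\tau$. Since $h$ is bounded in $X_{1/2}$, we may take $A=K(\tau e^{D/2})^{-n}$ with $K$ independent of $n$.

The $n$th Taylor coefficient of $\varphi$ is $c_n$, so $|c_n|\le A^\alpha B^{1-\alpha}$. Taking $n$th roots gives
$$\beta\le(\tau e^{D/2})^{-\alpha}(2/r)^{1-\alpha}.$$
Thus $\tau\le Ce^{-D/2}$ with $C$ absolute. For large $D$ this is less than $r/2$, and then $\tau=\epsilon DT$. ∎

## 5. Proof of Theorem 3

A *water wave* is a classical solution $(h,\phi)$ of the following problem. The potential $\phi$ is periodic and harmonic in $y<h(x,t)$, and $\phi$ and $\phi_t$ are bounded. On the surface,
$$h_t=\phi_y-h_x\phi_x,\qquad\phi_t+\tfrac12|\nabla\phi|^2+gh=\text{const}(t).$$
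As in [1], we require $h$ and $\omega=\partial_x[\phi(x,h,t)]$ to be continuous in time with values in some $X_\delta$. We shall write this problem in the form $h_{tt}+g\Lambda h=\partial_xF(h)$ and apply Section 2.

### An exact equation for $h$

For real $\psi$, define $\mathcal H\psi$ to be the real mean-zero function for which $\psi-i\mathcal H\psi$ is the surface trace of a bounded periodic holomorphic function in the fluid. Then $\mathcal H^2=-1$ modulo constants.

Let $\theta$ be the harmonic conjugate of $\phi$. The kinematic condition says that $v=h_t=-\partial_x[\theta(x,h,t)]$. Differentiating in $t$ gives
$$h_{tt}=-\partial_x(\theta_t+\theta_yv)=\partial_x(\mathcal H\phi_t-\phi_xv),$$
which is a form of the usual shape derivative formula [10]. Bernoulli's condition is therefore equivalent to
$$h_{tt}+g\Lambda h=\partial_xF(h),\qquad F=-g(\mathcal H-H)h-\frac12\mathcal H\Big(\frac{\omega^2+v^2}{1+h_x^2}\Big)-\frac{(\omega-h_xv)\,v}{1+h_x^2},\tag{10}$$
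where $\omega=-\partial_x\mathcal H\partial_x^{-1}v$.

Conversely, let $h$ be an analytic solution of (10), and let $\theta$ be the bounded harmonic function with trace $-\partial_x^{-1}v$. The same computation shows that its conjugate potential satisfies both surface conditions.

### Expansion of $\mathcal H$

Let $\Delta=\dfrac{h(x)-h(y)}{x-y}$ and define the Calderón commutators
$$S_nf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\Delta^nf'(y)\,dy .$$
In particular, $S_1=[h,H]\partial_x$ and $S_2=-[h,[h,\Lambda]]\partial_x$. Wiener algebra bounds for such operators go back to [8].

**Lemma 6.** *The following bounds hold, together with their multilinear versions:*
$$\|S_nf\|\le2n\|h_x\|^n\|f\|,\qquad\|\partial_xS_nf\|\le2n\|h_x\|^n\|f_x\|,$$
$$g\|S_nf\|\le2n\|h_x\|^{n-1}\|\Omega h\|\|\Omega f\|.$$

*Proof.* Let $f$ have frequency $m$. Let the copies of $h$ have nonzero frequencies $j_1,\dots,j_n$, labelled so that $J=|j_1|$ is the largest modulus. Put $\eta=x-y$. For $l\ge2$ write
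$$\frac{1-e^{-ij_l\eta}}{\eta}=ij_l\int_0^1e^{-is_lj_l\eta}\,ds_l .$$
Since $\frac1\pi\,\mathrm{p.v.}\int e^{-i\nu\eta}\,d\eta/\eta=-i\operatorname{sgn}\nu$, with uniformly bounded truncations, the symbol of $S_n$ is
$$m\prod_{l\ge2}(ij_l)\int_{[0,1]^{n-1}}\big(\operatorname{sgn}\nu-\operatorname{sgn}(\nu+j_1)\big)\,ds,\qquad\nu=m+\sum_{l\ge2}s_lj_l .$$
Its modulus is at most $2(|m|/J)\prod_l|j_l|$. The integrand vanishes unless $|\nu|\le J$ and $|\nu+j_1|\le J$. So the symbol vanishes unless both $|m|$ and $|m+\sum j_l|$ are at most $nJ$. This gives the first two bounds. The third follows because then $|m|/J\le n\,(|m|/|j_l|)^{1/2}$ for every $l$. ∎

Let $Z=x+ih(x)$ and $\Phi=\psi-i\mathcal H\psi$. The Cauchy–Plemelj formula gives
$$\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\Phi(y)Z'(y)}{Z(x)-Z(y)}\,dy=i\Phi(x)+\text{const}.$$
The kernel equals $(x-y)^{-1}-\partial_y\log(1+i\Delta)$. For small slope, integrate by parts and expand the logarithm. The left side becomes $(H+A+iB)\Phi$, where
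$$A=\tfrac12S_2-\tfrac14S_4+\cdots,\qquad B=S_1-\tfrac13S_3+\cdots .$$
Taking imaginary parts and applying $H$ gives $(1-HA)\mathcal H=H(1-B)$. Hence, for small $\|h_x\|$,
$$\mathcal H-H=(1-HA)^{-1}H(AH-B)=-HS_1+\tfrac12HS_2H+\cdots .\tag{11}$$

### Expansion of $F$

Insert (11) into (10). Use the second bound of Lemma 6 for $\omega$. Use the third bound for the rightmost $S_n$ in each term of $g(\mathcal H-H)h$. Use the first bound everywhere else. This gives $F=\sum_{n\ge2}F_n$, with $F_n$ homogeneous of degree $n$ and
$$\|F_n(h)\|\le C^n\|h_x\|^{n-2}E(h)^2 .\tag{12}$$
Here $C$ is absolute, and the bound also holds in multilinear form.

We check that $F_2$ and $F_3$ are the expressions of Sections 2 and 3, up to terms independent of $x$, which do not affect the equation. We have $-HS_1=[h,H]\Lambda$ modulo constants, and $\omega=-w-q$ up to cubic terms. So the quadratic and cubic parts of (10) are
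$$-g[h,H]\Lambda h-\tfrac12H(v^2+w^2)+vw$$
and
$$\tfrac g2H[h,[h,\Lambda]]\Lambda h-H(wq)-\tfrac12[h,H]\Lambda(v^2+w^2)+vq+h_xv^2 .$$
Because $(v+iw)^2$ has only positive frequencies, $2vw=H(v^2-w^2)$. It follows that $[v,H]v=-\frac12H(v^2+w^2)$. With these identities, the two expressions become $F_2$ and (5).

### The comparison

Let $F^{(N)}=F_2+\dots+F_N$ for $N\in\{2,3,\infty\}$. By (7) and (12), there are absolute constants $s_0$ and $C_1$ with the following property. If $h(0)=\tilde h(0)$, and both functions have $E\le R$ and slope norm at most $s_0$, then
$$\|F^{(N)}(h)\|\le C_1R^2,\qquad\|F^{(N)}(h)-F^{(N)}(\tilde h)\|\le C_1(R+R^2/\lambda)\,E(h-\tilde h).\tag{13}$$

Fix $\rho<\sigma_2<\sigma_1<\sigma$. For $1\le T\le c/\epsilon$, put
$$\lambda=(\sigma_2-\rho)/T,\qquad R=4\epsilon\big(|\Omega a|_{\sigma_1}+|b|_{\sigma_1}\big).$$
Both $R/\lambda$ and $\epsilon|a_x|_{\sigma_1}$ are $O(c)$. So for small $c$, by (7) and (13), Step 1 works in $Y(\sigma_1,\lambda,T)$. It gives solutions $h^{(N)}$ with $E(h^{(N)})\le R$.

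From now on use the weaker norm of $Y(\sigma_2,\lambda,T)$. Since $\sigma_2<\sigma_1$, the bound on $\Omega h^{(N)}$ gives $\|h^{(N)}_x\|=O(\epsilon)$. Lemma 4 and (13) give
$$E(h^{(\infty)}-h^{(N)})\le\tfrac12E(h^{(\infty)}-h^{(N)})+\lambda^{-1}\sum_{n>N}\|F_n(h^{(\infty)})\| .$$
By (12), the last term is $O(T\epsilon^{N+1})$. The difference has mean zero, so taking $T=\max(1,t)$ gives the stated bound for the water wave $h^{(\infty)}$.

It remains to see that any water wave $h^{ww}$ with the same data equals $h^{(\infty)}$. Suppose they agree up to time $t_0$, and fix a sufficiently small radius $\sigma_0>0$. At time $t_0$ the slope has $X_{\sigma_0}$ norm $O(\epsilon)$, which is less than $s_0$. By dominated convergence, $\|h^{ww}_x\|\le s_0$ on a short interval starting at $t_0$, for every $\lambda$. On that interval $v=\partial_x\mathcal H\partial_x^{-1}\omega$ is also bounded in $Y$ independently of $\lambda$. Step 3 and (13) then extend the agreement beyond $t_0$. ∎

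*Remark (the factor $1+t$ is needed).* Take $g=1$ and $h_0=\cos\xi$, where $\xi=x-t$. Formula (5) gives $F_3(h_0)=-\frac12\sin\xi+\frac14\sin3\xi$. The first term is resonant, so $IF_3(h_0)=\frac t4\sin\xi+O(1)$.

The proof above shows that $h^{ww}-\epsilon h_0$ is $O(T\epsilon^2)$, both in $E$ and in slope. It also shows that $F_2(h^{ww})-F_2(h^{(2)})=O(T\epsilon^4)$. By Lemma 4 and (12),
$$h^{ww}-h^{(2)}=\epsilon^3IF_3(h_0)+O(T^2\epsilon^4).$$
At $t=T=c'/\epsilon$, with $c'$ small and fixed, the error is therefore of order $\epsilon^2$.
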